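\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Dist}{\mathcal{D}}
\newcommand{\Supp}{\mathsf{Supp}}
\newcommand{\Succ}{\mathsf{Succ}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Opt}{\mathsf{Opt}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\SAW}{\textsf{SAW}}
\newcommand{\PSAW}{\textsf{PSAW}}
\newcommand{\unif}{\mathsf{unif}}
\newcommand{\Mc}{\mathfrak{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Memory transfer without subgame optimal strategies\\ in concurrent games with prefix-independent objectives}
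\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study zero-sum concurrent stochastic games on finite graphs with prefix-independent Borel objectives. Bordais, Bouyer and Le Roux transferred positionality from almost-sure winning to optimality in those games that have a subgame optimal strategy. We prove two transfer theorems without this assumption. 1) If positional strategies win with positive probability from the states of value $1$ of all games with a given objective, then \emph{every} game with this objective has positional subgame $\eps$-optimal strategies. 2) Every game that has an \emph{optimal} strategy has a positional one if and only if almost-sure winning is possible with positional strategies of full support. Both theorems also hold for bounded and unbounded finite memory.

The first theorem extends to bounded payoff functions, and we show that it fails for strategies that use a step counter. As an application, we determine the Muller objectives to which each theorem applies.
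\end{abstract}

\section{Introduction}

In turn-based stochastic games on finite graphs with a prefix-independent objective, the memory needed to play well is determined by a qualitative question. Gimbert and Horn~\cite{GH10} showed that optimal strategies always exist, and proved a transfer theorem of the following form:
\begin{itemize}
\item If some amount of memory suffices from the states of value $1$ of all games, then it suffices from all states of all games.
\end{itemize}
In concurrent games the players choose their actions simultaneously, and even the simplest objectives behave differently from one another:
\begin{itemize}
\item Reachability: a state may have value $1$ (be \emph{limit-surely} winning) and have no optimal strategy~\cite{Eve57}.
\item B\"uchi: optimal strategies can be chosen positional when they exist from all states~\cite{BBL22}, but finite memory may be worthless from a state of value $1$~\cite{AH00}.
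\item Co-B\"uchi: positional $\eps$-optimal strategies always exist~\cite{CAH06}, but optimal strategies may need infinite memory~\cite{BBL22}.
\end{itemize}

Bordais, Bouyer and Le Roux~\cite{BBL23} obtained a concurrent transfer theorem by restricting the games. They call an objective \PSAW{} if subgame almost-surely winning strategies can be chosen positional whenever they exist. For such an objective, they show that the same is true of subgame optimal strategies. Their theorem says nothing about games that have no subgame optimal strategy. Since B\"uchi and co-B\"uchi objectives are both \PSAW, the examples above show that covering those games requires another premise. We identify the exact premise, first for all games and then for all games that have an optimal strategy. Our contributions are as follows.
\begin{enumerate}
\item We transfer memory from limit-sure winning to $\eps$-optimality, with no condition on the game.
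\begin{enumerate}
\item Theorem~\ref{thm:main}: every prefix-independent objective $W$ satisfies one of two alternatives. Either all games have positional subgame $\eps$-optimal strategies, or some game has a state of value $1$ from which all positional strategies have value $0$. The first alternative holds exactly when ``$W$, and a fresh color is seen finitely often'' is \PSAW. The same dichotomy holds for a fixed memory skeleton, for $k$ memory states, and for finite memory.
\item Theorem~\ref{thm:payoff}: the transfer extends to all bounded Borel prefix-independent payoff functions.
\item Proposition~\ref{prop:markov}: it is false for strategies that use a step counter.
\end{enumerate}
\item Theorem~\ref{thm:opt}: the assumption that a \emph{subgame} optimal strategy exists can be weakened to the existence of an optimal one exactly when almost-sure winning is possible with strategies of full support.
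\item Corollaries~\ref{cor:down} and~\ref{cor:up}: among Muller objectives, positional $\eps$-optimal strategies always exist exactly for the downward-closed ones, and optimal strategies can be chosen positional exactly for the upward-closed ones.
\end{enumerate}
As in~\cite{BBL23}, memory is updated deterministically from the states visited. We do not treat private randomized memory.

\medskip
\textbf{Related works.}
The closest results are those of~\cite{GH10,BBL23} (see also~\cite{Bor23}) and of Chatterjee, de Alfaro and Henzinger~\cite{CAH06}. The latter transfer memory from limit-sure winning to $\eps$-optimality for parity objectives. Their construction is specific to parity, and it also covers infinite-memory strategies. To our knowledge, no such transfer was known for general prefix-independent objectives. Memory has also been lifted from Markov decision processes to turn-based games~\cite{GK23,DM26}, which is a different question.

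We use several known ideas. Approaching the value by valuations that can be locally improved goes back to Everett~\cite{Eve57}, and one of our gadgets is his hide-or-run game. Our certificates are a variant of the optimality criteria of~\cite{BBL22,BBL23}. The proof of Theorem~\ref{thm:opt} uses the restriction to locally optimal actions from~\cite{BBL23}, and generalizes the co-B\"uchi example of~\cite{BBL22}. Our counterexamples adapt the Big Match~\cite{BF68} and the Bad Match~\cite{MS96,KMST25}. The main new step is Lemma~\ref{lem:core}, which builds a game of value $1$ from any valuation that is below the value at some state.

\medskip
\textbf{Structure of the paper.}
Sections~\ref{sec:prelim} and~\ref{sec:games} fix the setting. Section~\ref{sec:cert} gives a sufficient condition for subgame $\eps$-optimality. Section~\ref{sec:limit} presents the transfer from limit-sure winning, and Section~\ref{sec:full} the transfer to optimal strategies. Proofs that are not in the main text are given in full in the appendix.

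\section{Preliminaries}\label{sec:prelim}

For a finite non-empty set $Q$, we write $Q^*$, $Q^+$ and $Q^\omega$ for the finite, non-empty finite and infinite sequences over $Q$. The set of distributions on $Q$ is $\Dist(Q)$, the uniform distribution is $\unif$, and $\Supp$ denotes the support. For a real $z$, let $z^+:=\max(z,0)$. We use two theorems of L\'evy on a random sequence in $Q^\omega$ (see~\cite{Wil91}).
\begin{itemize}
\item[(L1)] The conditional probability of a Borel event given the first $n$ terms converges almost surely to the indicator of this event.
\item[(L2)] Let $E_1,E_2,\dots$ be events, each determined by the sequence up to a given time, with these times increasing. Almost surely, if the conditional probabilities of $E_n$ given the sequence up to the previous time have an infinite sum, then infinitely many $E_n$ occur.
\end{itemize}

\section{Concurrent games and optimal strategies}\label{sec:games}

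\subsection{Concurrent arenas and strategies}

Fix a finite non-empty set $K$ of colors.

\begin{definition}[Arena, strategy]
An \emph{arena} consists of a finite set $Q$ of states, finite non-empty sets $A_q$ and $B_q$ of actions of Players $\A$ and $\B$ at each $q\in Q$, transitions $p(q,a,b)\in\Dist(Q)$, and a coloring $\col:Q\to K$. A \emph{history} is any element of $Q^+$. A \emph{strategy} $\sigma$ of Player $\A$ maps each history ending in $q$ to an element of $\Dist(A_q)$, and likewise for a strategy $\tau$ of Player $\B$.
\end{definition}

We call the elements of $B_q$ \emph{columns}, and extend $p(q,x,b)$ linearly to $x\in\Dist(A_q)$. Two strategies and an initial state induce a distribution on plays $q_0q_1\cdots$, which we evaluate through their colors.

\begin{definition}[Payoffs, objectives, values]
A \emph{payoff} is a Borel map $\varphi:K^\omega\to[0,1]$ that is \emph{prefix-independent}: $\varphi(k\rho)=\varphi(\rho)$ for all $k\in K$ and $\rho\in K^\omega$. An \emph{objective} is a set $W\subseteq K^\omega$ whose indicator is a payoff. It is \emph{non-trivial} if $\emptyset\ne W\ne K^\omega$. A \emph{game} is an arena with a payoff or an objective. The values of a strategy $\sigma$ and of the game at $q$ are
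\[
\chi[\sigma](q):=\inf_\tau\EE^{\sigma,\tau}_q[\varphi],\qquad \chi(q):=\sup_\sigma\chi[\sigma](q).
\]
\end{definition}

A strategy of Player $\B$ is a mixture of deterministic ones, since he can draw in advance his action at every history. Unless stated otherwise we take $\tau$ deterministic, so the column played is a function of the history.

For $\rho\in Q^*$, the residual strategy is $\sigma^\rho:\pi\mapsto\sigma(\rho\pi)$. After a history $\rho q$, Player $\B$ can always switch to a strategy that holds the conditional expected payoff to at most $\chi[\sigma^\rho](q)+\eps\le\chi(q)+\eps$. In particular,
\begin{equation}\label{eq:step}
\chi[\sigma^\rho](q)=\min_{b\in B_q}\sum_{q'\in Q}p(q,\sigma(\rho q),b)(q')\cdot\chi[\sigma^{\rho q}](q').
\end{equation}

A strategy $\sigma$ is \emph{optimal} if $\chi[\sigma]=\chi$ at all states. It is \emph{subgame $\eps$-optimal} if $\chi[\sigma^\rho]\ge\chi-\eps$ for all $\rho\in Q^*$, and \emph{subgame optimal} if this holds with $\eps=0$. For an objective, it is \emph{subgame almost-surely winning} if $\chi[\sigma^\rho]=1$ at all states for all $\rho$. We rely on the following strengthening of a theorem of Chatterjee~\cite{Cha07}.

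\begin{theorem}[{\cite[Thm.~3]{BBL23}}]\label{thm:01}
If all states of a game with a prefix-independent objective have positive value, then the game has a subgame almost-surely winning strategy. In particular, all states have value $1$.
\end{theorem}

We use two gadgets, $\top$ and $\bot$. Each has one state per color of $K$ and is never left. In $\top$, Player $\A$ alone picks the next state, and in $\bot$, Player $\B$ does. A transition to a gadget leads to a fixed state of it. For a non-trivial objective, the states of $\top$ have value $1$ and those of $\bot$ have value $0$.

\subsection{Strategies with finite memory}

\begin{definition}[Machine]
A \emph{machine} $S$ consists of a finite set $M$, an initial memory $m_0\in M$, an update $\mu:M\times Q\to M$, and actions $\lambda(m,q)\in\Dist(A_q)$. On reading a state $q$ with memory $m$, it moves to the \emph{configuration} $c=(\mu(m,q),q)$ and plays $\lambda(c)$. We say that $c$ is \emph{over} $q$.
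\end{definition}

All pairs $(\mu(m,q),q)$ with $m\in M$ count as configurations. A machine defines a strategy, and it can also be started in any configuration.

\begin{definition}[Memory class]
A \emph{memory class} $\Mc$ is one of the following:
\begin{itemize}
\item the class $\Fin$ of all machines;
\item for some $k\ge1$, the machines with $|M|\le k$;
\item for some finite \emph{skeleton} $\langle M,m_0,\mu_0:M\times K\to M\rangle$, the machines with $\mu(m,q)=\mu_0(m,\col(q))$. We assume that every memory state of the skeleton is reachable from $m_0$.
\end{itemize}
The \emph{positional} strategies form the class with $k=1$.
\end{definition}

We record two facts about these classes.
\begin{itemize}
\item[(M1)] Machines of one class can be \emph{glued}. Let $S$ be a machine, and let $S'$ be a machine defined on $X\subseteq Q$. Give them the same memory set by adding, if needed, memory states that are updated like the initial one. This creates no configuration. Now use the update and actions of $S'$ on $X$, and those of $S$ elsewhere. The result is in the class. Its configurations over $X$ are those of $S'$, and the others are those of $S$.
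\item[(M2)] If the arena contains $\top$, then after deleting unreachable memory states, every configuration is reached by some history. A subgame almost-surely winning machine then wins almost surely from every configuration.
\end{itemize}

\section{A sufficient condition for subgame almost-optimality}\label{sec:cert}

Fix a game with payoff $\varphi$. A \emph{valuation} is a map $f:Q\to[0,1]$. Its \emph{drift} is
\[
D_f(q,x,b):=\sum_{q'\in Q}p(q,x,b)(q')f(q')-f(q).
\]
For a configuration $c$ over $q$, let $D_f(c,b):=D_f(q,\lambda(c),b)$ and $\Succ(c,b):=\Supp\,p(q,\lambda(c),b)$. A step with configuration $c$ and column $b$ is \emph{$f$-flat} if $f(q')=f(q)$ for all $q'\in\Succ(c,b)$.

\begin{definition}[Certificate]
A machine \emph{certifies} a valuation $f$ if:
\begin{itemize}
\item[(C1)] $D_f(c,b)\ge0$ for all configurations $c$ and columns $b$;
\item[(C2)] from every configuration, over a state $q$, and against every $\tau$, the event ``all steps are $f$-flat and $\varphi<f(q)$'' has probability $0$.
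\end{itemize}
\end{definition}

\begin{lemma}[Proof in Appendix~\ref{app:cert}]\label{lem:cert}
A machine that certifies $f$ has value at least $f(q)$ from every configuration over $q$.
\end{lemma}

The value $\chi$ itself need not be certifiable, since optimal strategies may not exist. We therefore approach it from below. A valuation can be raised on a set of states where each column either gives Player $\A$ a strict gain or keeps the play inside, provided that staying inside is good for her.

\begin{definition}[Core]
A \emph{core} of a valuation $f$ in a class $\Mc$ consists of a non-empty set $X\subseteq Q$ on which $f$ has a constant value $\ell$, a number $s\in(\ell,1]$, and a machine of $\Mc$ defined on $X$, such that:
\begin{itemize}
\item[(K1)] at every configuration $c$, every column $b$ is either \emph{strict}, meaning $D_f(c,b)>0$, or \emph{internal}, meaning $\Succ(c,b)\subseteq X$;
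\item[(K2)] from every configuration and against every $\tau$, the event ``all columns played are internal and $\varphi\le s$'' has probability $0$.
\end{itemize}
\end{definition}

\begin{lemma}[Proof in Appendix~\ref{app:improve}]\label{lem:improve}
Assume that every valuation $f$ with $f(q)<\chi(q)$ for some $q$ has a core in $\Mc$. Then for every $\eps>0$ there is a subgame $\eps$-optimal strategy in $\Mc$.
\end{lemma}

\section{From limit-sure winning to subgame almost-optimality}\label{sec:limit}

Let $\sharp\notin K$ be a fresh color. For an objective $W$, let $W^\sharp$ be the set of sequences over $K\cup\{\sharp\}$ that have a suffix in $W$. This is a prefix-independent objective, and it requires that $\sharp$ be seen finitely often. If $W$ is co-B\"uchi, so is $W^\sharp$. If $W$ is B\"uchi, then $W^\sharp$ is a parity objective with three colors, which is not \PSAW{}~\cite{AH00}. We show that this accounts for the difference between the two objectives regarding $\eps$-optimal strategies.

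\begin{definition}[Subgame almost-surely winnable]
Let $V\subseteq V'$ be objectives. The pair $(V,V')$ is \emph{$\Mc$-\SAW} if every arena whose states all have value $1$ for $V$ has a strategy in $\Mc$ that is subgame almost-surely winning for $V'$. An objective $W$ is $\Mc$-\SAW{} if $(W,W)$ is.
\end{definition}

Pairs are needed only for payoffs. By Theorem~\ref{thm:01}, an objective is \PSAW{} exactly when it is $\Mc$-\SAW{} for the positional class.

\begin{theorem}\label{thm:main}
Let $W$ be a non-trivial prefix-independent objective and $\Mc$ a memory class. The following are equivalent:
\begin{itemize}
\item[a.] for every $\eps>0$, every game with objective $W$ has a subgame $\eps$-optimal strategy in $\Mc$;
\item[b.] in every game with objective $W$, from every state of value $1$, some strategy of $\Mc$ has positive value;
\item[c.] $W$ is $\Mc$-\SAW{} and $W^\sharp$ is $\Fin$-\SAW.
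\end{itemize}
For the positional class, they are also equivalent to $W^\sharp$ being \PSAW.
\end{theorem}

We prove a more general statement. Every bounded non-constant payoff can be rescaled to fit it.

\begin{theorem}\label{thm:payoff}
Let $\varphi$ be a payoff with $\inf\varphi=0$ and $\sup\varphi=1$, let $W_t:=\{\varphi>t\}$, and let $\Mc$ be a memory class. The following are equivalent:
\begin{itemize}
\item[a.] for every $\eps>0$, every game with payoff $\varphi$ has a subgame $\eps$-optimal strategy in $\Mc$;
\item[b.] for all $0<s<t<1$, in every arena and from every state of value $1$ for $W_t$, some strategy of $\Mc$ has positive value for $W_s$;
\item[c.] for all $0<s<t<1$, the pair $(W_t,W_s)$ is $\Mc$-\SAW{} and $(W_t^\sharp,W_s^\sharp)$ is $\Fin$-\SAW.
\end{itemize}
\end{theorem}

The proof in~\cite{BBL23} restricts Player $\A$ to locally optimal actions. We cannot do so, because $\eps$-optimal strategies may have to use other actions. We look for cores instead, which raises three issues:
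\begin{enumerate}
\item point \textit{b} only gives a positive value, and only from one state;
\item point \textit{b} allows small losses, whereas a core allows none;
\item cores must be found at states whose value is not $1$.
\end{enumerate}
The first issue is settled by (L1), once the machine has a positive value from all its configurations.

\begin{lemma}[Proof in Appendix~\ref{app:boost}]\label{lem:boost}
Let $V\subseteq V'$ be objectives. Assume that in every arena whose states all have value $1$ for $V$, and from every state, some strategy of $\Mc$ has positive value for $V'$. Then $(V,V')$ is $\Mc$-\SAW.
\end{lemma}

For the second issue, we put a hide-or-run game in front of every state of color $\sharp$. Player $\A$ can cross it with an arbitrarily small risk, so finitely many crossings cost her almost nothing. A machine cannot let its risk decrease, so it cannot afford infinitely many crossings.

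\begin{lemma}[Proof in Appendix~\ref{app:toll}]\label{lem:toll}
Let $V\subseteq V'$ be non-trivial objectives. Assume that in every arena and from every state of value $1$ for $V$, some strategy of $\Mc$ has positive value for $V'$. Then $(V^\sharp,V'^\sharp)$ is $\Fin$-\SAW. If $\Mc$ is the positional class, this pair is $\Mc$-\SAW.
\end{lemma}

For the third issue, we take a set $Y$ of states on which $\chi$ exceeds $f$ by almost the maximal amount, and redirect the probability of leaving $Y$. A part equal to the positive drift of $f$ goes to $\top$. The rest goes to a state of color $\sharp$, and the play restarts. A nearly optimal strategy of the original game wins this new game with positive probability, so all its states have value $1$. A machine that wins it almost surely eventually runs no risk of seeing $\sharp$, and this yields a core.

\begin{lemma}[Proof in Appendix~\ref{app:core}]\label{lem:core}
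Assume point c of Theorem~\ref{thm:payoff}. In every game with payoff $\varphi$, every valuation $f$ with $f(q)<\chi(q)$ for some $q$ has a core in $\Mc$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:payoff} and~\ref{thm:main}]
Assume \textit{a}, and let $q$ have value $1$ for $W_t$. Then $\chi(q)\ge t$. Since $\varphi\le s+\mathbf 1_{W_s}$, an $\eps$-optimal strategy with $\eps<t-s$ has value at least $t-s-\eps>0$ for $W_s$ from $q$. This gives \textit{b}. Lemmas~\ref{lem:boost} and~\ref{lem:toll} show that \textit{b} implies \textit{c}. Lemmas~\ref{lem:core} and~\ref{lem:improve} show that \textit{c} implies \textit{a}.

Theorem~\ref{thm:main} is the case $\varphi=\mathbf 1_W$, in which $W_t=W$ for all $t\in(0,1)$. For the positional class, \textit{b} implies that $W^\sharp$ is \PSAW{} by Lemma~\ref{lem:toll}. This in turn implies \textit{c}, by considering arenas without the color $\sharp$.
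\end{proof}

Let $\Inf(\rho)$ be the set of colors that occur infinitely often in $\rho$. A family $\F$ of non-empty subsets of $K$ defines the \emph{Muller objective} $\{\rho\mid\Inf(\rho)\in\F\}$.

\begin{corollary}[Proof in Appendix~\ref{app:down}]\label{cor:down}
Consider a non-trivial Muller objective given by $\F$. If $\F$ is closed under non-empty subsets, then every game has positional subgame $\eps$-optimal strategies for all $\eps>0$. Otherwise, some game has a state of value $1$ from which all finite-memory strategies have value $0$.
\end{corollary}

By Theorem~\ref{thm:payoff}, the first conclusion extends to every payoff that is a non-increasing function of $\Inf(\rho)$.

\medskip
\textbf{Beyond finite memory.}
A strategy is \emph{Markov} if its choice depends only on the current state and on the length of the history. The transfer fails for this class, even if point \textit{b} is strengthened to $\eps$-optimality.

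\begin{proposition}[Proof in Appendix~\ref{app:markov}]\label{prop:markov}
Let $K:=\{-1,0,1\}$ and $W:=\{\rho\mid\limsup_n\frac1n\sum_{i<n}\rho_i\ge0\}$. For every $\eps>0$, every game with objective $W$ has a Markov strategy whose value is at least $1-\eps$ from all states of value $1$. However, some game has a state of positive value from which all Markov strategies have value $0$.
\end{proposition}

\section{Full-support strategies}\label{sec:full}

We turn to exact optimality. In the co-B\"uchi game of~\cite{BBL22}, Player $\A$ must play a certain action with positive probability, to punish a deviation of Player $\B$. She loses if she plays it with a fixed positive probability. We show that, for \PSAW{} objectives, this conflict is the only obstacle to positional optimality. A strategy has \emph{full support} if it gives positive probability to every available action after every history.

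\begin{theorem}[Proof in Appendix~\ref{app:opt}]\label{thm:opt}
Let $W$ be a non-trivial prefix-independent objective and $\Mc$ a memory class. The following statements on games with objective $W$ are equivalent:
\begin{itemize}
\item[a.] every game that has an optimal strategy has a subgame optimal strategy in $\Mc$;
\item[b.] every game that has an optimal strategy has an optimal strategy in $\Mc$;
\item[c.] every game whose states all have value $1$ has a subgame almost-surely winning strategy of full support in $\Mc$.
\end{itemize}
\end{theorem}

\begin{corollary}[Proof in Appendix~\ref{app:up}]\label{cor:up}
Consider a non-trivial Muller objective given by $\F$. If $\F$ is closed under supersets, then every game that has an optimal strategy has a positional one. Otherwise, some game has an optimal strategy but no finite-memory optimal strategy.
\end{corollary}

The B\"uchi case is proved in~\cite{BBL22}. For generalized B\"uchi objectives, Corollary~\ref{cor:up} removes the assumption in~\cite[Cor.~2]{BBL23} that the optimal strategy uses finitely many distributions. The use of randomization in place of memory for upward-closed objectives comes from~\cite{CAH04}.

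\appendix

\section{Proofs from Section~\ref{sec:cert}}

\subsection{Proof of Lemma~\ref{lem:cert}}\label{app:cert}
\begin{proof}
Fix a configuration over $q$ and a strategy $\tau$. By (C1), $f(q_n)$ is a bounded submartingale. It takes finitely many values, so it is almost surely eventually constant. Its limit $f_\infty$ satisfies $\EE[f_\infty]\ge f(q)$.

There are finitely many configurations and columns, so a step that is not $f$-flat changes $f$ with a probability bounded away from $0$. By (L2), almost surely only finitely many steps are not $f$-flat. Apply (C2) after each of the countably many histories. By prefix-independence, $\varphi\ge f_\infty$ almost surely.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:improve}}\label{app:improve}
\begin{proof}
Let $\mathcal C\subseteq[0,1]^Q$ be the set of valuations certified by some machine of $\Mc$. It contains $0$. Let $f$ maximize $\sum_qf(q)$ over the closure of $\mathcal C$. We show that $f$ has no core in $\Mc$. The assumption then gives $f\ge\chi$. Hence some $g\in\mathcal C$ satisfies $g\ge\chi-\eps$, and Lemma~\ref{lem:cert} concludes.

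Suppose that $f$ has a core with set $X$, numbers $\ell<s$ and machine $S'$. Let $\gamma>0$ be a lower bound on $D_f(c,b)$ over the strict columns of $S'$. Let
\[
\delta:=\min(\gamma/3,\,s-\ell),\qquad\eta:=\delta/(2|Q|).
\]
Choose $g\in\mathcal C$ with $\|g-f\|_\infty\le\eta$, certified by a machine $S$. Let $g'$ equal $\ell+\delta$ on $X$ and $g$ elsewhere. Then $g\le g'\le1$ and $\sum_qg'(q)\ge\sum_qf(q)+\delta/2$. To reach a contradiction, it suffices to show that the machine obtained by gluing $S'$ on $X$ to $S$ certifies $g'$.

We check (C1). Outside $X$ we have $D_{g'}\ge D_g\ge0$. On $X$, an internal column gives a $g'$-flat step. For a strict column, the expectation of $g'$ at the next state is at least that of $g$, hence at least $\ell+\gamma-\eta>\ell+\delta$. So $D_{g'}>0$, and the step is not $g'$-flat.

We check (C2). Consider the plays from a configuration over $q$ whose steps are all $g'$-flat. The valuation $g'$ is constant along such a play. If the play visits $X$, then from that point on only internal columns are played, so it stays in $X$ and follows $S'$. By (K2), almost surely $\varphi>s\ge\ell+\delta=g'(q)$.

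If the play never visits $X$, it follows $S$. At each of its steps, from a state $q_n$, every possible successor $q'$ satisfies $g(q')\le g'(q')=g'(q_n)=g(q_n)$. Since $D_g\ge0$, these are equalities, so the step is $g$-flat. By (C2) for $S$, almost surely $\varphi\ge g(q)=g'(q)$.
\end{proof}

\section{Proofs from Section~\ref{sec:limit}}

\subsection{Proof of Lemma~\ref{lem:boost}}\label{app:boost}
\begin{proof}
Take an arena whose states all have value $1$ for $V$. Values of machines refer to $V'$. We use the following consequence of (L1). If a set of configurations is closed under reading any state, and the machine has a positive value from each of them, then it wins almost surely from each of them. Indeed, the conditional probability of $V'$ stays bounded away from $0$.

\emph{The class $\Fin$ and the classes $|M|\le k$.} Add a root state from which Player $\B$ moves to a state of his choice. The root has value $1$ for $V$, so some machine $S$ of $\Mc$ has a positive value from it. Restrict $S$ to the original states. Over each $q$ there is then a configuration $(m_q,q)$ of positive value.

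Let $Z$ be the set of configurations of value $0$. Define a new machine by setting $\mu(m,q):=m_q$ whenever $(\mu(m,q),q)\in Z$. Consider a configuration $c$ of value $w>0$ for $S$. Against every $\tau$, the machine $S$ started in $c$ satisfies ``$V'$ and never $Z$'' with probability at least $w$, because Player $\B$ can switch to a near-best response on reaching $Z$. The new machine agrees with $S$ until $S$ would enter $Z$, so its value from $c$ is at least $w$. None of its configurations is in $Z$, so it wins almost surely from all of them.

\emph{Skeletons.} For a color $k$, add a finite tree of new states, with a root of color $k$, in which Player $\B$ spells any word of length at most $|M|$ and then moves to an original state of his choice. The assumption gives actions $\lambda_k$ with a positive value from the root. They therefore have a positive value from every configuration of
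\[
C_k:=\{(\mu_0^*(m_0,k\cdot w\cdot\col(q)),q)\mid w\in K^*,\ q\in Q\},
\]
where $\mu_0^*$ extends $\mu_0$ to words. This set is closed under reading any state, so $\lambda_k$ wins almost surely from it.

Order the colors. At a configuration $c$, play $\lambda_k(c)$ for the least $k$ with $c\in C_k$, and play arbitrarily if there is none. After one step the configuration lies in some $C_k$, and from then on the least such $k$ does not increase. The play thus eventually follows a single $\lambda_k$ inside $C_k$, and it is almost surely in $V'$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:toll}}\label{app:toll}
\begin{proof}
Let $H$ be an arena over $K\cup\{\sharp\}$ whose states all have value $1$ for $V^\sharp$, and let $q$ be a state. By Lemma~\ref{lem:boost}, it suffices to find a machine with a positive value for $V'^\sharp$ from $q$, which is positional if $\Mc$ is the positional class.

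Fix $\rho=\rho_0\rho_1\cdots\in K^\omega\setminus V'$. We build an arena $H'$ over $K$ by adding $\bot$ and modifying each state $r$ of color $\sharp$. Recolor $r$ arbitrarily in $K$, and add a \emph{toll} made of states $(r,k)$ of color $k$, for $k\in K$. The transitions of $H$ into $r$ now lead to $(r,\rho_0)$. At $(r,k)$ the interaction is:
\[
\begin{array}{c|cc}
 & k'\in K & \mathsf{fire}\\\hline
\mathsf{wait} & (r,k') & r\\
\mathsf{go} & r & \bot
\end{array}
\]
Let $\hat q:=(q,\rho_0)$ if $q$ has color $\sharp$, and $\hat q:=q$ otherwise. The \emph{trace} of a history or play of $H'$ is obtained by deleting its toll states.

\emph{The state $\hat q$ has value $1$ for $V$.} Let $\sigma$ win $V^\sharp$ almost surely in $H$ (Theorem~\ref{thm:01}), and let $\delta\in(0,1)$. At states of $H$, Player $\A$ plays $\sigma$ on the trace. During the $j$-th visit to a toll, she plays $\mathsf{go}$ with probability $\delta2^{-j}$ at each step. This visit ends almost surely. Since $\mathsf{fire}$ ends the visit, it leads to $\bot$ with probability at most $\delta2^{-j}$. So all tolls are crossed with probability at least $1-\delta$.

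Fix a strategy $\tau'$ in $H'$, and condition on all the coins that Player $\A$ uses in tolls, drawn in advance. As long as tolls are crossed, the history is then a function of its trace, so $\tau'$ acts as a strategy of $H$ against $\sigma$. Hence, almost surely, if all tolls are crossed then the trace is in $V^\sharp$. In that case there are finitely many tolls, the play shares a suffix with its trace, and it is in $V$. So $\hat q$ has value at least $1-\delta$, for every $\delta$.

\emph{From $H'$ back to $H$.} By assumption, a machine $S$ of $\Mc$ has a value $w>0$ for $V'$ from $\hat q$. Let $m$ be a memory state and $r$ a state of color $\sharp$. Starting with memory $m$, let $S$ read $(r,\rho_0),(r,\rho_1),\dots$. Let $i(m,r)$ be the first index at which it plays $\mathsf{go}$ with positive probability, if there is one. Define a machine $S_H$ on $H$ with the same memory set and actions as $S$. Its update is that of $S$, except on reading a state $r$ of color $\sharp$. There it moves from $m$ to the memory that $S$ reaches on $(r,\rho_0)\cdots(r,\rho_{i(m,r)})\,r$, and to an arbitrary memory if $i(m,r)$ is undefined.

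Let $\tau$ be a strategy in $H$. Define $\tau'$ in $H'$ as follows. At states of $H$, it plays $\tau$ on the trace. In a toll approached with memory $m$, it spells $\rho$ and fires at index $i(m,r)$, or spells $\rho$ forever if this index is undefined. In $\bot$, it spells $\rho$.

Call a visit to a toll \emph{fatal} if it lasts forever or leads to $\bot$. A play with a fatal visit is not in $V'$. Each visit is fatal with a conditional probability bounded away from $0$, because $S$ uses finitely many distributions. So almost every play in $V'$ has finitely many visits, none of them fatal, and its trace is in $V'^\sharp$.

A visit that is not fatal ends at $r$ with the memory prescribed by $S_H$. By induction on a history $h$ of $H$, the probability that the trace starts with $h$ is at most the probability of $h$ under $S_H$ and $\tau$. This inequality extends from cylinders to Borel sets. Therefore $V'^\sharp$ has probability at least $w$ under $S_H$ and $\tau$.
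\end{proof}

\subsection{Proof of Lemma~\ref{lem:core}}\label{app:core}
\begin{proof}
Let $G$ be the game, $\chi$ its value, and $f$ a valuation with $\max(\chi-f)>0$.

\emph{Step 1: the set $Y$.} Choose $\theta\in(0,1)$ close to $1$ such that $\max(\chi-\theta f)>1-\theta$, and such that $\chi-\theta f$ takes different values at states with different pairs $(f,\chi)$. The second condition excludes only finitely many $\theta$. Let $Y$ be the set of states that maximize $\chi-\theta f$. On $Y$, the maps $f$ and $\chi$ have constant values $\ell$ and $u$, and $u-\ell=(u-\theta\ell)-(1-\theta)\ell>0$. Moreover, there is $\kappa>0$ such that
\begin{equation}\label{eq:gap}
\chi(q')-u\le\theta\,(f(q')-\ell)-\kappa\qquad\text{for all }q'\notin Y.
\end{equation}
Fix numbers $\ell<t_0<t_1<t_2<u$. For $q\in Y$, write $D:=D_f$, and let $L(q,x,b)$ be the probability of $Q\setminus Y$ under $p(q,x,b)$. Since $f$ is constant on $Y$, we have $|D|\le L$.

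Suppose that some $q\in Y$ and $x\in\Dist(A_q)$ satisfy $D(q,x,b)>0$ for all $b$. Then $X:=\{q\}$, $s:=t_0$ and a machine that always plays $x$ form a core. From now on we assume:
\begin{equation}\label{eq:nostrict}
\text{for all }q\in Y\text{ and }x\in\Dist(A_q),\text{ some column }b\text{ has }D(q,x,b)\le0.
\end{equation}

\emph{Step 2: the arena $R$.} Its states are those of $Y$, those of $\top$, and a state $r$ of color $\sharp$ that moves to a fixed state of $Y$. For $q\in Y$, let $T(q,x,b)$ be the distribution that agrees with $p(q,x,b)$ on $Y$, gives probability $D(q,x,b)^+$ to $\top$, and gives probability $L(q,x,b)-D(q,x,b)^+$ to $r$.

The map $x\mapsto T(q,x,b)$ is only piecewise linear. For $I\subseteq B_q$, consider the polytope
\[
\Delta_{q,I}:=\{x\in\Dist(A_q)\mid D(q,x,b)\ge0\text{ for }b\in I,\ D(q,x,b)\le0\text{ for }b\notin I\}.
\]
These polytopes cover $\Dist(A_q)$, and on each of them all the maps $T(q,\cdot,b)$ are affine. At a state $q\in Y$ of $R$:
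\begin{itemize}
\item the actions of Player $\A$ are the pairs $(I,y)$ where $y$ is a vertex of $\Delta_{q,I}$;
\item the actions of Player $\B$ are the maps $\beta:2^{B_q}\to B_q$;
\item the transition is $T(q,y,\beta(I))$.
\end{itemize}
Thus a mixture of pairs $(I,y)$ that share the same $I$ and have barycenter $x$ yields the transition $T(q,x,\beta(I))$.

\emph{Step 3: all states of $R$ have value $1$ for $W_{t_2}^\sharp$.} By Theorem~\ref{thm:01}, it suffices to show that every $q\in Y$ has a positive value. Let $\eps>0$, and let $\sigma$ be a strategy of $G$ with $\chi[\sigma](q)\ge u-\eps$. For each history $h\in Y^+$, choose $I(h)$ such that the corresponding polytope contains $\sigma(h)$. In $R$, let Player $\A$ play at $h$ a mixture of pairs $(I(h),y)$ with barycenter $\sigma(h)$. In $\top$, she spells a word of $W_{t_2}$.

Let $\tau_R$ be a strategy of Player $\B$ in $R$. Define $\tau$ in $G$ as follows. At $h\in Y^+$, it plays the column $\tau_R(h)(I(h))$. When the play first leaves $Y$, for a state $q'$, it holds the conditional expected payoff to at most $\chi(q')+\eps$. Each $h\in Y^+$ has the same probability $\pi(h)$ in $G$ and in $R$. Let $D(h)$ and $L(h)$ be the values of $D$ and $L$ at the step taken at $h$, and let
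\[
e:=\sum_{h\in Y^+}\pi(h)L(h),\qquad z:=\sum_{h\in Y^+}\pi(h)D(h)^+.
\]
Then $e$ is the probability of leaving $Y$, and $z$ is the probability that the play in $R$ first leaves $Y$ for $\top$. Let $w$ be the probability of staying in $Y$ forever and satisfying $W_{t_2}$, which is the same in both arenas. Player $\A$ wins in $R$ with probability at least $w+z$.

In $G$, let $q'$ be the first state outside $Y$. Since $f=\ell$ on $Y$,
\[
\EE\big[(f(q')-\ell)\cdot\mathbf 1_{Y\text{ is left}}\big]=\sum_{h\in Y^+}\pi(h)D(h)\le z,
\]
where the series converges absolutely because $|D|\le L$. The plays that stay in $Y$ contribute at most $t_2(1-e)+w$ to $\EE[\varphi]$. By~\eqref{eq:gap}, the others contribute at most $ue+\theta z-\kappa e+\eps$. Hence
\[
u-\eps\le t_2(1-e)+w+ue+\theta z-\kappa e+\eps,
\]
and so
\[
w+z\ge(u-t_2)(1-e)+\kappa e-2\eps\ge\min(u-t_2,\kappa)-2\eps.
\]
This bound does not depend on $\tau_R$, and it is positive for small $\eps$.

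\emph{Step 4: the set $X$.} By point \textit{c} and (M2), some machine $S$ wins $W_{t_1}^\sharp$ almost surely in $R$ from every configuration. Let $c$ be a configuration over $q\in Y$. Call $I$ \emph{active} at $c$ if $S$ plays some pair $(I,y)$ with positive probability. For an active $I$, let $x_{c,I}\in\Delta_{q,I}$ be the conditional barycenter of $y$ given $I$. Let $x_c$ be the overall barycenter of $y$. It is a combination of the $x_{c,I}$ with positive weights.

Call $\beta$ \emph{quiet} at $c$ if $D(q,x_{c,I},\beta(I))\le0$ for all active $I$. Quiet maps exist by~\eqref{eq:nostrict}, and they never lead to $\top$. Let Player $\B$ choose uniformly among the quiet maps. This gives a finite Markov chain on the configurations over $Y\cup\{r\}$. Let $C$ be one of its bottom strongly connected components. Since $S$ wins $W_{t_1}^\sharp$ almost surely, $C$ has no configuration over $r$. Let $X\subseteq Y$ be the set of states underlying $C$.

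Let $c\in C$ be over $q$, let $I$ be active, and let $b$ satisfy $D(q,x_{c,I},b)\le0$. Some quiet map has $\beta(I)=b$. This map cannot lead to $r$, so $L(q,x_{c,I},b)=0$, and hence $D(q,x_{c,I},b)=0$. Therefore $D(q,x_{c,I},b)\ge0$ for all active $I$ and all $b$. It follows that every column $b$ satisfies one of the following:
\begin{itemize}
\item[(i)] $D(q,x_c,b)>0$;
\item[(ii)] $D(q,x_{c,I},b)=L(q,x_{c,I},b)=0$ for all active $I$. In this case the constant map $b$ is quiet, its transition in $R$ at $c$ is $p(q,x_c,b)$, and all next configurations are in $C$.
\end{itemize}

\emph{Step 5: a machine in $\Mc$.} Define an arena $\Gamma$ on $X$ and $\top$. At $q\in X$, the actions of Player $\A$ are the configurations $c\in C$ over $q$, and those of Player $\B$ are the columns in $B_q$. The pair $(c,b)$ leads to $\top$ in case (i), and has transition $p(q,x_c,b)$ in case (ii).

All states of $\Gamma$ have value $1$ for $W_{t_1}$. Indeed, Player $\A$ can simulate $S$ from a configuration of $C$ and play the current configuration as her action. Until case (i) occurs, the play is distributed as a play of $S$ in $R$ against constant maps. So almost surely it reaches $\top$ or satisfies $W_{t_1}$.

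By point \textit{c} and (M2), some machine of $\Mc$ wins $W_{t_0}$ almost surely in $\Gamma$ from every configuration. Restrict it to $X$, and replace each mixture of actions $c$ by the corresponding mixture of the $x_c$. Consider a column at one of its configurations. If the column is in case (i) for some $c$ in the mixture, it is strict, since all the drifts $D(q,x_c,b)$ are non-negative. Otherwise it is internal and has the same transition as in $\Gamma$. This gives (K1), and also (K2) with $s:=t_0$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:down}}\label{app:down}
\begin{proof}
Let $\F=\{F_1,\dots,F_n\}$ be closed under non-empty subsets, and let $W$ be its objective. By Theorem~\ref{thm:main}, it suffices to show that $W^\sharp$ is \PSAW. Note that $W^\sharp$ is the Muller objective given by $\F$ over $K\cup\{\sharp\}$.

Take an arena whose states all have value $1$. Add to the states a counter $i$ modulo $n$, incremented on leaving a state whose color is not in $F_i$. A play is in $W^\sharp$ if and only if there are finitely many increments. The product is thus a co-B\"uchi game whose states all have value $1$, so it has a positional almost-surely winning strategy~\cite[Cor.~1]{BBL23}. This gives a machine $S$ on the original arena that wins almost surely from every configuration.

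We now assign mixed actions to states, layer by layer. Let $Z\ne Q$ be the set of states treated so far.
\begin{itemize}
\item Suppose that at some configuration over a state $q\notin Z$, every column reaches $Z$ with positive probability. The next layer is $\{q\}$, with the action of this configuration.
\item Otherwise, at configurations over $Q\setminus Z$, let Player $\B$ choose uniformly among the columns that cannot reach $Z$. Take a bottom strongly connected component of the resulting chain. Its set of colors is in $\F$, since $S$ wins almost surely. Its underlying states form the next layer, and each gets the action of one configuration of the component over it.
\end{itemize}
Under the resulting positional strategy, every column either reaches an earlier layer with positive probability or stays in the current layer. By (L2), almost surely the play eventually stays in the earliest layer that it visits infinitely often, and this layer is of the second kind. The play is then winning.

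Conversely, let $\emptyset\ne F\subset F'$ with $F\notin\F$ and $F'\in\F$. Take states $d_k$ of color $k$, for $k\in F$, with the interaction
\[
\begin{array}{c|cc}
 & k'\in F & \mathsf{pass}\\\hline
\mathsf{wait} & d_{k'} & \mathsf{tour}\\
\mathsf{call} & \top & \bot
\end{array}
\]
where $\mathsf{tour}$ is a path that shows exactly the colors of $F'$ and returns to a fixed $d_k$. After $j-1$ tours, let Player $\A$ call with probability $\delta2^{-j}$ at each step. Then $\bot$ has probability at most $\delta$. Almost every other play reaches $\top$ or makes infinitely many tours, and is winning. So the states $d_k$ have value $1$.

Against a machine, Player $\B$ passes whenever $\mathsf{call}$ has positive probability, and otherwise cycles through $F$. Then $\top$ is never reached. Almost surely the play reaches $\bot$ or has $\Inf=F$, so the machine has value $0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:markov}}\label{app:markov}

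We use the theorem of Mertens and Neyman~\cite{MN81}. In a finite arena with real rewards on states, there is $v:Q\to\mathbb R$ such that the following holds for every $\eta>0$. Player $\A$ has a strategy that guarantees at least $v(q)-\eta$ from each $q$, both for the expected average reward over every sufficiently long horizon and for the expected $\liminf$ of the averages. Player $\B$ has a strategy that holds the expected $\limsup$ of the averages to at most $v(q)+\eta$.

\begin{proof}
Let $U$ be the set of states of value $1$, and let $\omega<1$ be an upper bound on the other values. A strategy of value at least $1-\delta$ from $q\in U$ leaves $U$ with probability at most $\delta/(1-\omega)$, since Player $\B$ can switch to a near-best response when $U$ is left. For $N\ge1$, use the colors as rewards on $U$, and replace $Q\setminus U$ by an absorbing state of reward $-N$. Letting $\delta\to0$ shows that the Mertens--Neyman value of this game is non-negative on $U$. So for $0<\eta\le1$, some strategy guarantees an expected average of at least $-\eta$ over all long horizons. Its guarantee on the $\liminf$ shows that it leaves $U$ with probability at most $2/N$.

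For $j\ge1$, let $\Lambda_j:=2^{j+1}/\eps$. Consider the game of $n_j$ steps with payoff
\[
Z_j-\Lambda_j\cdot\mathbf 1_{U\text{ is left}},
\]
where $Z_j$ is the average of the first $n_j$ rewards, counted as $0$ once $U$ is left. Taking $\eta=1/(2j)$ and $N\ge4j\Lambda_j$ shows that this game has value at least $-1/j$ on $U$ whenever $n_j$ is large enough. We also require $n_j\ge j(n_1+\dots+n_{j-1})$. By backward induction, this finite game has a Markov strategy that is optimal from all states. Player $\A$ plays these strategies in consecutive blocks, which is a Markov strategy.

Start in $U$, and condition on a history that has stayed in $U$ up to the beginning of block $j$. Since $|Z_j|\le1$, the set $U$ is left during this block with probability at most $2/\Lambda_j=\eps2^{-j}$. So the play stays in $U$ forever with probability at least $1-\eps$. Moreover, the conditional expectation of $Z_j$ is at least $-1/j$. For $\alpha\in(0,1)$ and $j\ge2/\alpha$, the event $Z_j>-\alpha$ therefore has conditional probability at least $(\alpha-1/j)/(1+\alpha)\ge\alpha/4$. By (L2), it occurs infinitely often on almost every play that stays in $U$. At the end of such a block, the overall average is at least $-\alpha-1/j$. As $\alpha$ is arbitrary, almost every play that stays in $U$ is in $W$.

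The second claim is the classical analysis of the Big Match~\cite{BF68}. Take a state $d$ of color $0$ with the interaction
\[
\begin{array}{c|cc}
 & \mathsf{take} & \mathsf{pass}\\\hline
\mathsf{wait} & d_{-1} & d_{1}\\
\mathsf{call} & \top & \bot
\end{array}
\]
where $d_{\pm1}$ has color $\pm1$ and returns to $d$. Let $k$ be $1$ plus the sum of the colors seen so far, and let Player $\A$ call with probability $1/(k+1)^2$. Consider the process equal to $k/(2(k+1))$ at $d$, to $1$ in $\top$, and to $0$ in $\bot$. It is a submartingale that starts at $1/4$. A play that avoids $\top$ and $\bot$ keeps $k\ge0$, so it is in $W$. Hence $d$ has value at least $1/4$.

A Markov strategy is given by its calling probabilities $x_1,x_2,\dots$ at $d$. If $\sum_nx_n=\infty$, always passing leads to $\bot$ almost surely. Otherwise, Player $\B$ passes until the tail of the series is below $\delta$, and then always takes. Player $\A$ then wins with probability at most $\delta$.
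\end{proof}

\section{Proofs from Section~\ref{sec:full}}

\subsection{Proof of Theorem~\ref{thm:opt}}\label{app:opt}
\begin{proof}
Point \textit{a} clearly implies point \textit{b}.

\medskip
\emph{Point c implies point a.} Let $\sigma$ be an optimal strategy. For a state $q$, let $\Opt_q$ be the polytope of all $x\in\Dist(A_q)$ with $D_\chi(q,x,b)\ge0$ for every $b$. It contains $\sigma(q)$ by~\eqref{eq:step}. Fix a value $u>0$ and let $Q_u:=\chi^{-1}(u)$. Call a column $b$ at $q\in Q_u$ \emph{inert} if $\Supp\,p(q,x,b)\subseteq Q_u$ for all $x\in\Opt_q$.

Define an arena $\Gamma_u$ on $Q_u$ and $\top$. At $q\in Q_u$, Player $\A$ chooses a vertex $y$ of $\Opt_q$. An inert column $b$ gives the transition $p(q,y,b)$, and any other column leads to $\top$.

Suppose that $\chi[\sigma^\rho](q)=u$ with $q\in Q_u$. By~\eqref{eq:step}, $\sigma(\rho q)\in\Opt_q$. If $b$ is inert, all successors $q'$ under $\sigma(\rho q)$ and $b$ have value $u$, and~\eqref{eq:step} forces $\chi[\sigma^{\rho q}](q')=u$ for each of them. By induction, $\sigma$ plays in the polytopes $\Opt_q$ as long as only inert columns are played. It therefore defines a strategy of $\Gamma_u$. The plays in the two arenas have the same distribution up to the first column that is not inert, after which Player $\A$ wins in $\Gamma_u$. So all states of $\Gamma_u$ have value at least $u$, and hence value $1$ by Theorem~\ref{thm:01}.

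By \textit{c} and (M2), some machine of $\Mc$ with full support wins almost surely in $\Gamma_u$ from every configuration. Replace its mixtures of vertices by their barycenters. Glue these machines over all $u>0$, and play arbitrarily at states of value $0$. We claim that the result certifies $\chi$, so that it is subgame optimal by Lemma~\ref{lem:cert}.

Condition (C1) holds by construction on each $Q_u$, and trivially at states of value $0$. Condition (C2) is trivial at states of value $0$. On $Q_u$, every vertex has positive weight, so a column that is not inert leaves $Q_u$ with positive probability. A play whose steps are all $\chi$-flat thus uses only inert columns. It is then a play of $\Gamma_u$, and is almost surely in $W$.

\medskip
\emph{Point b implies point c.} By \textit{b}, Theorem~\ref{thm:01} and Lemma~\ref{lem:boost}, the objective $W$ is $\Mc$-\SAW. Let $H$ be an arena whose states all have value $1$. We build an arena $H^*$ with the gadgets $\top$ and $\bot$ and with states $(q,i)\in Q\times\{0,1\}$ of color $\col(q)$. We call $i$ the \emph{flag}. At $(q,i)$ the interaction is:
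\[
\begin{array}{c|c|c|c}
 & b\in B_q & (b,a')\in B_q\times A_q & \mathsf{stop}\\\hline
a\in A_q & p(q,a,b)\text{ with flag }0 &
\begin{array}{c}\top\text{ if }a=a',\text{ and otherwise}\\ p(q,\unif,b)\text{ with flag }1\end{array}
 & \frac12\top+\frac12\bot\\\hline
\mathsf{quit} & \top & \top & \bot
\end{array}
\]
We call the columns $b$ \emph{ordinary} and the columns $(b,a')$ \emph{tests}. Because of $\mathsf{stop}$, the states $(q,i)$ have value at most $1/2$. Playing $\mathsf{quit}$ with probability $\delta>0$ at every step guarantees $(1-\delta)/2$.

We first show that $H^*$ has an optimal strategy. Let $\sigma_0$ be subgame almost-surely winning in $H$, and let $N:=\max_q|A_q|$. At step $n\ge1$, Player $\A$ plays uniformly on $A_q$ with probability $2^{-n}$, and follows $\sigma_0$ otherwise. The first time that a step, say step $n$, leads to flag $1$, she switches forever to playing $\mathsf{quit}$ with probability $\delta_n:=2^{-n}/N$.

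Almost surely she makes finitely many uniform draws. So almost every play with only ordinary columns is in $W$. If the first other column is $\mathsf{stop}$, she wins with conditional probability $1/2$. If it is a test at step $n$, she reaches $\top$ at once with some probability $\pi\ge\delta_n$, and she wins with conditional probability at least
\[
\pi+(1-\pi)(1-\delta_n)/2\ge1/2.
\]
This strategy, completed by spelling a word of $W$ in $\top$, is optimal.

By \textit{b}, the game $H^*$ has an optimal machine $S$. Call a configuration over $Q\times\{0,1\}$ \emph{good} if $S$ has value $1/2$ from it. The initial configurations are good. At a good configuration $c$, the action $\mathsf{quit}$ has probability $0$, because of $\mathsf{stop}$. By~\eqref{eq:step}, a column that surely stays in $Q\times\{0,1\}$ leads from $c$ only to good configurations.

Define a strategy $\sigma_1$ of $H$ that simulates $S$ from flag $0$. Let $c$ be the current configuration.
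\begin{itemize}
\item If $\lambda(c)$ has support $A_q$, it plays $\lambda(c)$ and gives the next state the flag $0$. A column $b$ of $H$ then acts as the ordinary column $b$ of $H^*$.
\item Otherwise, $\lambda(c)(a')=0$ for some $a'\in A_q$. It plays $\unif$ and gives the next state the flag $1$. A column $b$ of $H$ then acts as the test $(b,a')$.
\end{itemize}
The simulation stays in good configurations, and every strategy of Player $\B$ in $H$ corresponds to one in $H^*$. So $\sigma_1$ has value at least $1/2$ from every state of $H$. Since $S$ has finitely many configurations, there is $\nu\in(0,1)$ such that $\sigma_1$ always gives every action a probability of at least $\nu$.

Let $H_\nu$ be $H$ with each action $a$ replaced by the mixture $(1-\nu)a+\nu\,\unif$. The strategy $\sigma_1$ can be played in $H_\nu$, so all states of $H_\nu$ have value $1$ by Theorem~\ref{thm:01}. As $W$ is $\Mc$-\SAW, the arena $H_\nu$ has a subgame almost-surely winning strategy in $\Mc$. Read as a strategy of $H$, it has full support.
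\end{proof}

\subsection{Proof of Corollary~\ref{cor:up}}\label{app:up}
\begin{proof}
Let $\F$ be closed under supersets, and take an arena whose states all have value $1$. By Theorem~\ref{thm:opt}, it suffices to show that the uniform positional strategy wins almost surely. Fixing it gives a finite Markov decision process for Player $\B$. In such a process, the states and columns used infinitely often almost surely form an end component~\cite{dA97}. So if he wins with positive probability, some end component has a set of colors outside $\F$. The columns of this component keep the play inside it against all actions of Player $\A$. No subset of its colors is in $\F$, so its states have value $0$, a contradiction.

Conversely, let $F\subset F'$ with $F\in\F$ and $F'\notin\F$. Take one state for each color of $F'$, and let Player $\A$ alone pick the next state. All states have value $1$, but under a machine of full support, $\Inf=F'$ almost surely. So point \textit{c} of Theorem~\ref{thm:opt} fails for $\Fin$, and therefore so does point \textit{b}.
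\end{proof}

\end{document}
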